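# A short proof of the 3/5 bound in the Bakhtin–Wu first passage percolation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakhtin and Wu proved that point-to-line action minimizers in their Poissonian first passage percolation model have transversal fluctuation exponent at least $3/5$, provided the travel time $c$ per unit distance is small. We give a short proof that uses only elementary properties of the Poisson process. It works for every $c>0$, and it shows that the minimizer leaves any strip of width $o(t^{3/5})$ about the axis with probability tending to one.

## 1. Introduction

Let $\omega$ be a Poisson process of unit intensity in $\mathbb R^2$. Consider piecewise linear curves $\gamma:[0,s]\to\mathbb R^2$ that visit each point of $\omega$ at most once. The *action* of such a curve is

$$
\frac12\int_0^s|\dot\gamma(u)|^2\,du-\#\{\text{points of }\omega\text{ visited by }\gamma\}. \tag{1}
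$$

Let $\mathcal M(t,s)$ be the minimizer of (1) among curves from the origin to the line $\{t\}\times\mathbb R$. (We do not use its uniqueness.) For $c>0$, the transversal fluctuation exponent is

$$
\xi(c)=\sup\Big\{\alpha:\ \limsup_{t\to\infty}\mathbb P\big(\mathcal M(t,ct)\subset\mathbb R\times[-t^\alpha,t^\alpha]\big)<1\Big\}.
$$

By rotational invariance, the choice of direction does not matter.

### Previous results

Bakhtin and Wu [1, Theorem 3] proved that there is $c^*\in(0,1]$ such that $\xi(c)\ge3/5$ for all $c<c^*$. They conjectured that $c<1$ suffices. I know of no other proof and no stronger lower bound for this model.

Their argument adapts the variance method of Licea, Newman and Piza [5], who obtained $3/5$ for a related exponent in lattice first passage percolation. Wüthrich [7] proved a $3/5$ bound for Brownian motion in a Poissonian potential.

### The result

**Theorem.** *Let $c>0$. Suppose that $s=s(t)\ge ct$ and $0<w=w(t)=o(t^{3/5})$. Then*

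$$
\lim_{t\to\infty}\mathbb P\big(\mathcal M(t,s)\subset\mathbb R\times[-w,w]\big)=0.
$$

*In particular, $\xi(c)\ge 3/5$ for every $c>0$.*

This contains the theorem of [1] and its conjectured extension. It also replaces "$\limsup<1$" by convergence to $0$, and the widths $t^\alpha$, $\alpha<3/5$, by all widths $o(t^{3/5})$.

### Method and credit

Suppose the minimizer stays in the horizontal strip of half-width $w$. Then no slightly rotated copy of that strip beats it by more than $O(w^2/t)$ in action.

Now add Poisson points of intensity $(tw)^{-1/2}$ to the far half of the horizontal strip. This perturbation keeps unlikely events unlikely, and it does not affect the rotated strips. But the minimizer can collect order $\sqrt{t/w}$ new points by short detours. If $w=o(t^{3/5})$, this gain exceeds $w^2/t$, so the horizontal strip becomes strictly better than all its nearby rotated copies. By symmetry, that is unlikely.

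This outline follows Lacoin [3, Section 3], who used rotated tubes and added traps to study Brownian motion in a potential with long-range correlations. He also remarks that such techniques could give $3/5$ for his model. The comparison by rotation goes back to [5], and Lacoin credits the symmetry argument (Step 1 below) to Petermann [6]. Lemma 1 is a version of the first moment bound for greedy paths used by Gouéré and Marchand [2].

What is new, besides the stronger statement, is that in the present model the whole scheme follows from one estimate: lengthening an optimal path by $d$ costs at most $Kd$ (Lemma 2). This removes each of the main parts of the proof in [1].

- One geometric series replaces the lattice animal and moment estimates of [1, §3].
- No upper or lower bound on the variance of an action difference is needed [1, §§4, 5.1].
- Detours may start anywhere on the minimizer, not just at its Poisson points. So we need not show that it collects points in many boxes, which requires a percolation argument and a geometric lemma in [1, §5.2].
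- We perturb only where the strips are disjoint. So we need not control the minimizer near the origin [1, §5.3], which is where $c$ had to be small.

No result of [1] is used.

## 2. The cost of extra length

A *path* is a finite polygonal curve $\Gamma$ starting at $0$. It may retrace itself. Let $L(\Gamma)$ be its length, counted with multiplicity, and let $N_\omega(\Gamma)$ be the number of distinct points of $\omega$ on it. Put

$$
A_\omega(\Gamma)=\frac{L(\Gamma)^2}{2s}-N_\omega(\Gamma).
$$

**Lemma 1.** *There is an almost surely finite random variable $R$, depending only on $\omega$, such that $N_\omega(\Gamma)\le 5L(\Gamma)+R$ for every path $\Gamma$.*

*Proof.* With $x_0=0$, define

$$
Z=\sum_{n\ge0}\ \sum_{\substack{x_1,\dots,x_n\in\omega\\ \text{distinct}}}\exp\Big(n-5\sum_{i=1}^n|x_i-x_{i-1}|\Big).
$$

The expected sum of a nonnegative function over ordered $n$-tuples of distinct points of $\omega$ equals its Lebesgue integral [4, Chapter 4]. Since $2\pi e<25$,

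$$
\mathbb EZ=\sum_{n\ge0}\Big(e\int_{\mathbb R^2}e^{-5|x|}\,dx\Big)^n=\sum_{n\ge0}\Big(\frac{2\pi e}{25}\Big)^n<\infty .
$$

List the points of $\omega$ on $\Gamma$ in order of first visit. The corresponding term of $Z$ is at least $e^{N_\omega(\Gamma)-5L(\Gamma)}$. Take $R=\log Z$. ∎

**Existence of minimizers.** Let $\Lambda$ be a line at distance $t$ from $0$. We will minimize $A_\omega$ over paths ending on $\Lambda$, either without constraint or within a closed strip that contains $0$ and is perpendicular to $\Lambda$. In both cases the straight segment shows that the infimum is at most $t^2/(2s)$.

Any competing path can be *straightened*: join $0$ and its Poisson points by segments, in order of first visit, and then go perpendicularly to $\Lambda$. This does not increase $A_\omega$, and it respects the strip constraint. By Lemma 1, paths with $A_\omega\le t^2/(2s)$ have bounded length, so only finitely many straightened paths satisfy this inequality. Hence a minimizer exists almost surely. We choose one measurably by breaking ties lexicographically.

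**Agreement with (1).** By Cauchy–Schwarz, a curve of length $L$ has kinetic energy at least $L^2/(2s)$, with equality at constant speed. Almost surely, no three points of $\omega\cup\{0\}$ are collinear and no two lie on a horizontal line. So a straightened path to $\{t\}\times\mathbb R$ visits no Poisson point twice, and it is admissible in (1). Therefore $\mathcal M(t,s)$ minimizes $A_\omega$ among all paths ending on $\{t\}\times\mathbb R$.

**Lemma 2.** *Let $s\ge ct$ and $K=12+2/c$, and suppose that $R\le t$. If a path $\Gamma$ has length $L\ge t$ and $A_\omega(\Gamma)\le t^2/(2s)$, then*

$$
\frac{(L+d)^2-L^2}{2s}\le Kd\qquad\text{for }0\le d\le t.
$$

*In particular, this holds for all the minimizers above.*

*Proof.* By Lemma 1 and $R\le t\le L$,

$$
\frac{L^2}{2s}\le\frac{t^2}{2s}+5L+R\le\Big(\frac1{2c}+6\Big)L .
$$

Thus $L/s\le 12+1/c$. The increment in question equals $d\,\big(L/s+d/(2s)\big)$, and $d/(2s)\le 1/(2c)$. ∎

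## 3. Proof of the theorem

Enlarging $w$ if necessary, assume that $w\ge1$. Fix an integer $m\ge1$. We will let $t\to\infty$ and then $m\to\infty$. Set

$$
\theta=\frac{8w}{t},\qquad h=t(m\theta)^2,\qquad k=\lfloor 2Kh\rfloor+1,\qquad r=\frac1{4K},\qquad \mu=\frac r2\sqrt{\frac tw}.
$$

The hypothesis $w=o(t^{3/5})$ gives

$$
\mu\to\infty,\qquad \frac k\mu=O\Big(\frac{w^{5/2}}{t^{3/2}}+\sqrt{\frac wt}\Big)\to0 .
$$

Take $t$ so large that $m\theta\le1$ and $k\le\mu/2\le t$. Then also $h\le t$ and $2rk\le t$.

For $j\in\mathbb Z$, let $S_j$ and $\Lambda_j$ be the images of the strip $\mathbb R\times[-w,w]$ and the line $\{t\}\times\mathbb R$ under rotation by $j\theta$ about the origin. Define

$$
T_j(\omega)=\inf\{A_\omega(\Gamma):\ \Gamma\subset S_j,\ \Gamma\text{ ends on }\Lambda_j\},
$$

and let $\Gamma_j$ be a minimizer. Let $T(\omega)$ be the infimum of $A_\omega$ over all paths ending on $\Lambda_0$.

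If $\mathcal M(t,s)\subset S_0$, then $T_0=T$. Since $\mathbb P(R>t)\to0$, it suffices to show that the event

$$
E=\{T_0(\omega)=T(\omega),\ R\le t\}
$$

has probability tending to zero. Note that $E$ does not depend on $m$.

### Step 1. A given strip is rarely better than all its neighbours

Let $W_i$ be the set of configurations for which $T_i<T_j$ whenever $0<|j-i|\le m$. The sets $W_0,\dots,W_m$ are pairwise disjoint. By rotational invariance they have the same probability. Hence

$$
\mathbb P(\omega\in W_0)\le\frac1{m+1}. \tag{2}
$$

### Step 2. On $E$, the horizontal strip is nearly the best

Let $|j|\le m$. The first coordinate of the endpoint of $\Gamma_j$ is $t\cos j\theta-y\sin j\theta$ for some $|y|\le w$. So the distance from this endpoint to $\Lambda_0$ is at most

$$
\tfrac12t(m\theta)^2+wm\theta\le h .
$$

Extend $\Gamma_j$ to $\Lambda_0$ by a horizontal segment. By Lemma 2, on $E$,

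$$
T_0(\omega)=T(\omega)\le T_j(\omega)+Kh<T_j(\omega)+\frac k2 . \tag{3}
$$

### Step 3. Adding a few points makes it strictly the best

Let $B=[t/2,t]\times[-w,w]$, a rectangle of area $|B|=tw$. Let $\eta$ be a Poisson process on $B$ of intensity $\varepsilon=(tw)^{-1/2}$, independent of $\omega$. Put $\omega'=\omega\cup\eta$. Almost surely this union is disjoint.

*The other strips are unaffected.* Let $0<|j|\le m$ and $(a,b)\in B$. The distance from $(a,b)$ to the axis of $S_j$ is

$$
|a\sin j\theta-b\cos j\theta|\ge\frac t2\sin\theta-w>\frac{t\theta}4-w=w .
$$

Thus $B\cap S_j=\varnothing$, and so

$$
T_j(\omega')=T_j(\omega)\qquad\text{for }0<|j|\le m. \tag{4}
$$

*The horizontal strip gains.* Let $U$ be the set of points of $B$ within distance $r$ of $\Gamma_0$. It depends only on $\omega$. For each $a\in[t/2,t]$, the path $\Gamma_0$ meets the segment $\{a\}\times[-w,w]$. Since $r\le w$, the set $U$ contains an interval of length $r$ in that segment. Therefore $|U|\ge rt/2$.

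Given $\omega$, the number $X$ of points of $\eta$ in $U$ is Poisson with mean $\lambda=\varepsilon|U|\ge\mu\ge2k$. By Chebyshev's inequality,

$$
\mathbb P(X<k\mid\omega)\le\mathbb P(X<\lambda/2\mid\omega)\le\frac4\lambda\le\frac4\mu . \tag{5}
$$

Suppose that $E$ occurs and $X\ge k$. Choose $k$ points of $\eta\cap U$. Visit each of them by a straight out-and-back detour from a nearest point of $\Gamma_0$.

The resulting path stays in the convex set $S_0$ and ends on $\Lambda_0$. It visits all the points of $\omega$ on $\Gamma_0$, as well as the $k$ new points. Its length exceeds that of $\Gamma_0$ by at most $2rk$. By Lemma 2,

$$
T_0(\omega')\le T_0(\omega)+2rkK-k=T_0(\omega)-\frac k2 .
$$

Together with (3) and (4), this gives $T_0(\omega')<T_j(\omega')$ for $0<|j|\le m$. That is, $\omega'\in W_0$. Since $E$ depends only on $\omega$, (5) yields

$$
\mathbb P(\omega'\in W_0)\ge\Big(1-\frac4\mu\Big)\mathbb P(E). \tag{6}
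$$

### Step 4. Unlikely events remain unlikely

The process $\omega'$ is Poisson, with intensity $1+\varepsilon$ on $B$ and $1$ elsewhere. Conditioned on having $n$ points in $B$, the processes $\omega$ and $\omega'$ have the same law. So the density of the law of $\omega'$ with respect to that of $\omega$ is a ratio of Poisson probabilities:

$$
f(\omega)=e^{-\varepsilon|B|}(1+\varepsilon)^{\#(\omega\cap B)} .
$$

Its second moment is

$$
\mathbb E\big[f(\omega)^2\big]=e^{-2\varepsilon|B|}\,e^{((1+\varepsilon)^2-1)|B|}=e^{\varepsilon^2|B|}=e .
$$

By Cauchy–Schwarz and (2),

$$
\mathbb P(\omega'\in W_0)=\mathbb E\big[f(\omega)\mathbf 1_{\{\omega\in W_0\}}\big]\le\sqrt{\frac e{m+1}} . \tag{7}
$$

Since $\mu\to\infty$, (6) and (7) give

$$
\limsup_{t\to\infty}\mathbb P(E)\le\sqrt{\frac e{m+1}}.
$$

As $m$ is arbitrary, $\mathbb P(E)\to0$. This proves the first assertion of the theorem. Applying it with $s=ct$ and $w=t^\alpha$, for each $\alpha<3/5$, gives $\xi(c)\ge3/5$. ∎
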